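\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\begin{document}

\title{Radial large solutions of a second order elliptic system:\\ an elementary proof of the boundary expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the radial nonnegative solutions of
\[
\Delta u=|x|^{a}v^{\delta},\qquad\Delta v=|x|^{b}u^{\mu},\qquad\mu\delta>1,
\]
which blow up on a sphere, and give a short self-contained proof of the boundary expansion of Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur. Two logarithmic ratios of the solution satisfy a damped oscillator equation with an explicit Lyapunov function, so that neither a priori estimates nor the theory of limit sets are needed. We obtain their relative error $O(d)$, where $d$ is the distance to the sphere, whenever $(\mu-2)(\delta-2)\leq9$. For all other exponents we show that this error bound is false, and we prove the optimal one. The result applies to the equation $\Delta^{2}u=|x|^{b}|u|^{\mu}$ for every $\mu>1$.
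\end{abstract}

\noindent{\footnotesize\textit{Mathematics Subject Classification: 35J60, 35B40, 35B44, 34D05.}}\newline
{\footnotesize\textit{Key words: Semilinear elliptic systems, Boundary blow-up, Lyapunov function, Asymptotic behavior, Biharmonic equation.}}

\section{Introduction\label{intro}}

The subject of this note is the boundary behavior of the radial nonnegative solutions of
\begin{equation}
\left\{
\begin{array}{l}
\Delta u=|x|^{a}v^{\delta},\\
\Delta v=|x|^{b}u^{\mu},
\end{array}
\right.  \label{sys}
\end{equation}
in an annulus $r_{0}<r=|x|<R$ of $\mathbb{R}^{N}$, $N\geq1$, $r_0\geq 0$, which are unbounded as $r\rightarrow R$. Throughout, $a,b$ are arbitrary real numbers and
\begin{equation}
\mu,\delta>0,\qquad D=\mu\delta-1>0. \label{D}
\end{equation}

For the single equation $\Delta u=u^{m}$, $m>1$, a large solution behaves like a fixed multiple of $d^{-2/(m-1)}$, where $d$ is the distance to the boundary; see for example \cite{BM}. This is proved with barriers, a method which is not available for the boundary value problem attached to (\ref{sys}).\medskip

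In \textbf{Section \ref{bound}} we determine the behavior of the solutions of (\ref{sys}) near $r=R$.\medskip

The case $N=1$, $a=b=0$ was settled by Garc\'{\i}a-Meli\'an, Letelier-Albornoz and Sabina de Lis \cite{GLS}. The general case is Theorem 1.1 of Bidaut-V\'eron, Garc\'{\i}a-Huidobro and Yarur \cite{BGY}. They pass to the quadratic system of order 4 of \cite{BGi}, and bound its trajectory from above and below by means of the Keller-Osserman estimates of \cite{BGr} and two integral inequalities. They then reduce the order to 2, and apply the Bendixson-Dulac and Poincar\'e-Bendixson theorems and an invariance principle for nonautonomous systems \cite{LR}.

We know of no other proof which covers all $N,\mu,\delta$, but several related problems have been solved. D\'{\i}az, Lazzo and Schmidt \cite{DLS} treat the case $\delta=1$ with general weights, as part of a study of polyharmonic equations. For the equations $y^{(n)}=y^{m}$ with $n=3,4$, the power behavior at blow-up is due to Astashova, see the survey \cite{As}. Systems with gradient terms are handled in \cite{Si}, \cite{BGW} through Hirsch's theory of cooperative systems and chain recurrence.\medskip

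Let us set
\begin{equation}
\gamma=\frac{2(1+\delta)}{D},\qquad\xi=\frac{2(1+\mu)}{D},\qquad\kappa=\min\left\{1,\frac{1+\gamma+\xi}{2}\right\}, \label{exp}
\end{equation}
\begin{equation}
A_{1}=\big(\gamma(\gamma+1)(\xi(\xi+1))^{\delta}\big)^{1/D},\qquad B_{1}=\big(\xi(\xi+1)(\gamma(\gamma+1))^{\mu}\big)^{1/D}. \label{AB}
\end{equation}
Observe that $\kappa>1/2$, and that
\[
\kappa=1\iff\gamma+\xi\geq1\iff(\mu-2)(\delta-2)\leq9.
\]
We prove the following.

\begin{theorem}
\label{main}Let $(u,v)$ be a radial nonnegative solution of (\ref{sys}) on $(r_{0},R)$, unbounded at $R$. Then $u$ and $v$ both tend to $\infty$ as $r\rightarrow R$, and, with $d=R-r$,
\begin{equation}
u=R^{-\frac{a+b\delta}{D}}A_{1}d^{-\gamma}(1+O(d^{\kappa})),\qquad v=R^{-\frac{b+a\mu}{D}}B_{1}d^{-\xi}(1+O(d^{\kappa})). \label{expansion}
\end{equation}
In particular the relative error is $O(d)$ when $(\mu-2)(\delta-2)\leq9$.
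\end{theorem}

This is \cite[Theorem 1.1]{BGY}, with two corrections to the arXiv text of October 2010, to which we always refer. First, the powers of $R$ are omitted there; they equal $1$ under the normalization $R=1$ made in its proof. Second, the error is stated there as $O(d)$ for all exponents. Proposition \ref{sharp} below shows that this fails whenever $\kappa<1$. Thus \textit{we prove the statement of \cite{BGY} for all the exponents for which it is true, and its optimal substitute for the others}.\medskip

From \cite{BGY} we keep the idea that the first integral of the one-dimensional problem, together with the scaling, leaves only two essential unknowns. The new point is the choice of these unknowns and of the time. It gives a damped oscillator with a \textit{bounded} vector field, perturbed by a term which tends to $0$ \textit{whether or not the trajectory is bounded}. A single explicit Lyapunov function then gives boundedness and convergence at once, and the error term follows by linearization. The proof uses only calculus and linear algebra. The Lyapunov function is the energy of the oscillator plus a small cross term, a classical device for which we refer to \cite{MM}.\medskip

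As in \cite{BGY}, the case $\delta=1$ covers the biharmonic equation, with no sign condition.

\begin{corollary}
\label{bih}Let $\mu>1$ and $b\in\mathbb{R}$. If $u$ is a radial solution of $\Delta^{2}u=|x|^{b}|u|^{\mu}$ on $(r_{0},R)$ and $\lim_{r\rightarrow R}u=\infty$, then
\[
u=Ad^{-4/(\mu-1)}(1+O(d)),\qquad A^{\mu-1}=8R^{-b}(\mu+1)(\mu+3)(3\mu+1)(\mu-1)^{-4}.
\]
\end{corollary}

The factor $3\mu+1$ is misprinted as $3\mu-1$ in \cite{BGY}.\medskip

In \textbf{Section \ref{opt}}, which is not needed for the proof of Theorem \ref{main}, we show that the exponent $\kappa$ cannot be improved when it is less than $1$.

\begin{proposition}
\label{sharp}Assume $(\mu-2)(\delta-2)>9$, and let $\omega=(2(\gamma+1)(\xi+1)-\kappa^{2})^{1/2}$. For any $N,a,b$, system (\ref{sys}) has a positive radial solution on some interval $(r_{0},1)$ such that, with $d=1-r$,
\[
u=A_{1}d^{-\gamma}\big(1+d^{\kappa}\cos(\omega\ln d)+O(d)\big).
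\]
\end{proposition}

The solutions singular at the origin, also studied in \cite{BGY}, are not considered here.

\section{Behavior at the boundary\label{bound}}

If $(u,v)$ solves (\ref{sys}), so does $\big(R^{\gamma+(a+b\delta)/D}u(Rr),\,R^{\xi+(b+a\mu)/D}v(Rr)\big)$. Hence we may assume $R=1$, and this accounts for the powers of $R$ in (\ref{expansion}). From now on $d=1-r$, and $(u,v)$ is a nonnegative solution, unbounded at $1$, of
\begin{equation}
(r^{N-1}u')'=r^{N-1+a}v^{\delta},\qquad(r^{N-1}v')'=r^{N-1+b}u^{\mu}. \label{rad}
\end{equation}
We write $p=\mu+1$, $q=\delta+1$ and $\sigma=\gamma+\xi+2$. From (\ref{exp}) and (\ref{AB}),
\begin{equation}
\begin{gathered}
\mu\gamma=\xi+2,\qquad\delta\xi=\gamma+2,\qquad p\gamma=q\xi=\sigma,\\
B_{1}^{\delta}=\gamma(\gamma+1)A_{1},\qquad A_{1}^{\mu}=\xi(\xi+1)B_{1}.
\end{gathered}\label{rel}
\end{equation}

\subsection{An approximate first integral}

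\begin{lemma}
\label{energy}As $r\rightarrow1$, the functions $u,v,u',v'$ tend to $\infty$, and
\begin{equation}
u'v'=(1+o(1))H,\qquad\text{where}\quad H=\frac{u^{p}}{p}+\frac{v^{q}}{q}. \label{H}
\end{equation}
\end{lemma}

\begin{proof}
If one of $u,v$ is bounded near $1$, two integrations in (\ref{rad}) show that the other is bounded too. So both are unbounded. Then the nondecreasing functions $r^{N-1}u'$ and $r^{N-1}v'$ cannot be bounded above, which gives the four limits. Next,
\[
(r^{2N-2}u'v')'=r^{2N-2}(r^{b}u^{\mu}u'+r^{a}v^{\delta}v')=(1+o(1))H',
\]
because both terms of $H'=u^{\mu}u'+v^{\delta}v'$ are positive near $1$. Since $H\rightarrow\infty$, L'H\^opital's rule gives (\ref{H}).
\end{proof}

\subsection{The expansion of the solutions}

\subsubsection{Outline of the proof}

If (\ref{expansion}) holds, then $u^{p}$ and $v^{q}$ are both of order $d^{-\sigma}$. We therefore compare these two functions, and also their logarithmic derivatives. The logarithms of the two ratios are the position and the momentum of a damped oscillator (Lemma \ref{osc}), which comes to rest (Lemma \ref{lyap}). One integration gives the leading terms (Lemma \ref{lead}). For the error term we add $d$ to the unknowns, so that (\ref{rad}) becomes autonomous, and we linearize.

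\subsubsection{Details of the proof}

Near $r=1$ we define the positive functions
\[
P=\frac{u^{p}}{pH},\qquad Q=\frac{v^{q}}{qH}=1-P,\qquad X=\frac{pu'}{u},\qquad Y=\frac{qv'}{v},
\]
and we set
\[
\theta=\frac{1}{2}\ln\frac{P}{Q},\qquad\phi=\frac{1}{2}\ln\frac{X}{Y},\qquad\tau=\frac{1}{4}\ln(u^{p}v^{q}).
\]
By Lemma \ref{energy}, $\tau$ increases to $\infty$ as $r\rightarrow1$, so it can serve as the time. By (\ref{rel}), the constants
\[
k=\frac{1}{q}-\frac{1}{p}=\frac{\xi-\gamma}{\sigma},\qquad c=1+\frac{1}{p}+\frac{1}{q}=1+\frac{\gamma+\xi}{\sigma}
\]
satisfy $|k|<1<c<2$.

\begin{lemma}
\label{osc}As $\tau\rightarrow\infty$,
\begin{equation}
\left\{
\begin{array}{l}
\theta_{\tau}=2\tanh\phi,\\
\phi_{\tau}=k-\tanh\theta-c\tanh\phi+o(1).
\end{array}
\right.  \label{O}
\end{equation}
\end{lemma}

\begin{proof}
The definitions give
\[
\tanh\theta=P-Q,\qquad\tanh\phi=\frac{X-Y}{X+Y},\qquad\theta'=\frac{X-Y}{2},\qquad\tau'=\frac{X+Y}{4},
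\]
and the first equation follows. From (\ref{H}) and $0<P,Q<1$,
\begin{equation}
\frac{v^{\delta}}{u'}=\frac{H}{u'v'}\,QY=(Q+o(1))Y,\qquad\frac{u^{\mu}}{v'}=(P+o(1))X. \label{quot}
\end{equation}
Thus (\ref{rad}) yields
\begin{equation}
\big(\ln(r^{N-1}X)\big)'=(Q+o(1))Y-\frac{X}{p},\qquad\big(\ln(r^{N-1}Y)\big)'=(P+o(1))X-\frac{Y}{q}. \label{log}
\end{equation}
Subtracting, we get
\begin{align*}
2\phi'&=\Big(Q+\frac{1}{q}\Big)Y-\Big(P+\frac{1}{p}\Big)X+o(X+Y)\\
&=\frac{k-(P-Q)}{2}(X+Y)-\frac{c}{2}(X-Y)+o(X+Y).
\end{align*}
Division by $2\tau'=(X+Y)/2$ gives the second equation.
\end{proof}

\begin{lemma}
\label{lyap}As $\tau\rightarrow\infty$, we have $\tanh\theta\rightarrow k$ and $\phi\rightarrow0$.
\end{lemma}

\begin{proof}
Put $y=\tanh\theta-k$ and $z=\tanh\phi$, so that $|y|<2$ and $|z|<1$. Define on $\mathbb{R}^{2}$
\[
L(\theta,\phi)=\ln\cosh\theta-k\theta+2\ln\cosh\phi+\frac{yz}{4}.
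\]
The gradient of $L$ is bounded, and $L\rightarrow\infty$ at infinity because $|k|<1$. Let $f=(2z,-y-cz)$ be the vector field of (\ref{O}) without the term $o(1)$. Then
\[
\nabla L\cdot f=-2cz^{2}+\frac{z^{2}}{2\cosh^{2}\theta}-\frac{1}{4}(1-z^{2})(y^{2}+cyz).
\]
Since $c<2$ and $y^{2}<4$,
\[
(1-z^{2})(y^{2}+cyz)\geq(1-z^{2})\Big(\frac{y^{2}}{2}-2z^{2}\Big)\geq\frac{y^{2}}{2}-4z^{2}.
\]
Using $c>1$, we obtain on all of $\mathbb{R}^{2}$
\begin{equation}
\nabla L\cdot f\leq-\frac{y^{2}}{8}-\frac{z^{2}}{2}. \label{strict}
\end{equation}
In particular the point $M$ where $y=z=0$ is the only possible critical point of $L$, so it is the only point where $L$ attains its minimum.

Let $\eta>0$. The set $\{L\geq L(M)+\eta\}$ avoids a neighborhood of $M$, so the right side of (\ref{strict}) is at most $-2\varepsilon$ on it, for some $\varepsilon>0$. Along our trajectory $L_{\tau}=\nabla L\cdot f+o(1)$, as $\nabla L$ is bounded. Hence for large $\tau$ we have $L_{\tau}\leq-\varepsilon$ whenever $L\geq L(M)+\eta$. The trajectory therefore enters $\{L\leq L(M)+\eta\}$ and remains there. Thus $L\rightarrow L(M)$, and $(\theta,\phi)\rightarrow M$.
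\end{proof}

We now return to $u$ and $v$, through the usual normalized unknowns (compare \cite{Si}, \cite{BGW})
\begin{equation}
U=\frac{d^{\gamma}u}{A_{1}},\qquad\bar{U}=\frac{d^{\gamma+1}u'}{\gamma A_{1}},\qquad V=\frac{d^{\xi}v}{B_{1}},\qquad\bar{V}=\frac{d^{\xi+1}v'}{\xi B_{1}}. \label{UV}
\end{equation}

\begin{lemma}
\label{lead}The functions $U,\bar{U},V,\bar{V}$ tend to $1$ as $r\rightarrow1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lyap}, $X/Y\rightarrow1$ and $P-Q\rightarrow k$, so $Q\rightarrow(\gamma+1)/\sigma$ and $P\rightarrow(\xi+1)/\sigma$. From (\ref{log}) and $1/p=\gamma/\sigma$,
\[
\Big(\frac{r^{1-N}}{X}\Big)'=r^{1-N}\Big(\frac{1}{p}-(Q+o(1))\frac{Y}{X}\Big)\longrightarrow-\frac{1}{\sigma}.
\]
So $r^{1-N}/X$ has a finite limit at $1$. This limit is $0$, since otherwise $X=(\ln u^{p})'$ would be bounded. Hence $Xd\rightarrow\sigma$, and also $Yd\rightarrow\sigma$. By (\ref{rel}) and (\ref{quot}),
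\[
\frac{\bar{U}}{U}=\frac{Xd}{\sigma}\rightarrow1,\qquad\frac{V^{\delta}}{\bar{U}}=\frac{v^{\delta}d}{(\gamma+1)u'}=\frac{(Q+o(1))Yd}{\gamma+1}\rightarrow1.
\]
In the same way $\bar{V}/V\rightarrow1$ and $U^{\mu}/\bar{V}\rightarrow1$. Then $U^{D}=(U^{\mu}/V)^{\delta}(V^{\delta}/U)\rightarrow1$, and the other three limits follow.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) \textit{Linearization.} With $t=-\ln d$, system (\ref{rad}) becomes, by (\ref{rel}),
\begin{equation}
\left\{
\begin{aligned}
U_{t}&=\gamma(\bar{U}-U), & \bar{U}_{t}&=(\gamma+1)\big((1-d)^{a}V^{\delta}-\bar{U}\big)-\frac{(N-1)d}{1-d}\,\bar{U},\\
V_{t}&=\xi(\bar{V}-V), & \bar{V}_{t}&=(\xi+1)\big((1-d)^{b}U^{\mu}-\bar{V}\big)-\frac{(N-1)d}{1-d}\,\bar{V},\\
d_{t}&=-d.
\end{aligned}
\right.  \label{five}
\end{equation}
By Lemma \ref{lead}, $w=(U-1,\bar{U}-1,V-1,\bar{V}-1,d)$ tends to $0$ as $t\rightarrow\infty$. We write (\ref{five}) as
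\begin{equation}
w_{t}=Jw+\mathcal{N}(w), \label{lin}
\end{equation}
where $\mathcal{N}$ is smooth near $0$ and $\mathcal{N}(w)=O(|w|^{2})$. The matrix $J$ is block triangular. Its eigenvalues are $-1$ and the roots of
\begin{multline*}
(\lambda+\gamma)(\lambda+\gamma+1)(\lambda+\xi)(\lambda+\xi+1)-(\gamma+1)(\gamma+2)(\xi+1)(\xi+2)\\
=(\lambda-1)(\lambda+\sigma)\big(\lambda^{2}+(1+\gamma+\xi)\lambda+2(1+\gamma)(1+\xi)\big).
\end{multline*}
(Up to the sign of $\lambda$, this factorization appears in \cite[Section 3]{BGY}.) Let $\lambda_{1},\lambda_{2}$ be the roots of the last factor. If they are not real, their real part is $-(1+\gamma+\xi)/2\leq-\kappa$, and the five eigenvalues are distinct. If they are real, they lie in $(1-\sigma,-2)$, because they are negative, their sum is $1-\sigma$, and $\lambda_{1}\lambda_{2}>2(|\lambda_{1}|+|\lambda_{2}|)$. So a nontrivial Jordan block can occur only for a double eigenvalue less than $-2$.

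We choose the scalar product for which a real Jordan basis of $J$ is orthonormal. Write $w=w_{+}+w_{-}$, where $w_{+}$ is the component along the eigenvector of the eigenvalue $1$. The two components are orthogonal, the splitting is invariant under $J$, and
\[
Jw_{+}=w_{+},\qquad\langle Jw_{-},w_{-}\rangle\leq-\kappa|w_{-}|^{2}.
\]

(ii) \textit{Decay.} We use the standard cone argument. For large $t$,
\[
\big(|w_{+}|^{2}-|w_{-}|^{2}\big)_{t}\geq2\kappa|w|^{2}-C|w|^{3}\geq0.
\]
A nondecreasing function which tends to $0$ is nonpositive, so $|w_{+}|\leq|w_{-}|$. Hence $\rho=|w_{-}|$ satisfies $0<|w|\leq2\rho$, and (\ref{lin}) gives
\[
(\ln\rho)_{t}\leq-\kappa+C\rho.
\]
Since $\rho\rightarrow0$, this shows first that $\rho$ decays exponentially. So $\rho$ is integrable, and the same inequality gives $\rho=O(e^{-\kappa t})$. Thus $U-1$ and $V-1$ are $O(d^{\kappa})$, which is (\ref{expansion}).
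\end{proof}

\begin{proof}[Proof of Corollary \ref{bih}]
Let $v=\Delta u$. Near $R$ we have $u>0$, so $r^{N-1}v'$ is increasing, and $v$ is eventually monotone. If $v$ were bounded above, $u$ would be bounded above as well. Hence $v\rightarrow\infty$, and Theorem \ref{main} applies near $R$ with $\delta=1$ and $a=0$. Here $\gamma=4/(\mu-1)$ and $\xi=\gamma+2$, so $\kappa=1$ and $A_{1}^{\mu-1}=\gamma(\gamma+1)(\gamma+2)(\gamma+3)$.
\end{proof}

\section{Optimality of the error term\label{opt}}

In this section $\gamma+\xi<1$, so that $1/2<\kappa<1$. The eigenvalues of $J$ are then $1$, $-1$, $-\sigma$, $\lambda$ and $\bar{\lambda}$, where $\lambda=-\kappa+i\omega$. We construct a solution which follows the slow mode $\lambda$, by the classical Lyapunov-Perron method (see \cite[Chapter 13]{CL}).\medskip

\begin{proof}[Proof of Proposition \ref{sharp}]
Let $\mathbf{e}$ be an eigenvector of $J$ for $\lambda$. Its last coordinate is $0$. Its first coordinate is not $0$, for otherwise the first three rows of $J\mathbf{e}=\lambda\mathbf{e}$ would make the next three coordinates vanish in turn. We normalize it to be $1$. Let $\mathbf{e}_{0}$ be the eigenvector for $-1$ with last coordinate $1$, and set
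\[
\psi(t)=\operatorname{Re}(e^{\lambda t}\mathbf{e})+e^{-t}\mathbf{e}_{0}.
\]
Let $\Pi$ be the spectral projection of $J$ for the eigenvalues $-1$ and $-\sigma$. For $t\geq0$ we have $|e^{tJ}\Pi|\leq Ce^{-t}$ and $|e^{-tJ}(I-\Pi)|\leq Ce^{\kappa t}$. We look for a solution $w=\psi+h$ of (\ref{lin}) on $[T,\infty)$ with
\begin{equation}
h(t)=\int_{T}^{t}e^{(t-s)J}\Pi\,\mathcal{N}(\psi+h)\,ds-\int_{t}^{\infty}e^{(t-s)J}(I-\Pi)\,\mathcal{N}(\psi+h)\,ds. \label{LP}
\end{equation}
We work with continuous functions $h$ in the unit ball of the norm $\|h\|=\sup_{t\geq T}e^{t}|h(t)|$. For $T$ large and $h,\tilde{h}$ in this ball,
\[
|\mathcal{N}(\psi+h)|\leq Ce^{-2\kappa t},\qquad|\mathcal{N}(\psi+h)-\mathcal{N}(\psi+\tilde{h})|\leq Ce^{-2\kappa t}\|h-\tilde{h}\|,
\]
with $C$ independent of $T$. As $2\kappa>1$, the norm of the right side of (\ref{LP}) and its Lipschitz constant are both at most $Ce^{(1-2\kappa)T}$. So (\ref{LP}) has a fixed point for $T$ large.

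The last coordinate is a left eigenvector of $J$, and it vanishes on the values of $\mathcal{N}$. Hence the last coordinate of $h$ is $0$, and that of $w$ is $e^{-t}$. Therefore (\ref{UV}), with $d=e^{-t}$, defines a positive solution of (\ref{rad}) near $r=1$. It satisfies $U=1+e^{-\kappa t}\cos\omega t+O(e^{-t})$.
\end{proof}

\begin{remark}
\rm The failure of the bound $O(d)$ can be checked independently of the above, and it also occurs for solutions defined in a whole ball. Take $a=b=0$, $R=1$ and $\mu=\delta>5$, so that $\gamma=\xi<1/2$. Suppose that (\ref{expansion}) holds with $O(d)$. Then
\[
\Delta(u-v)=v^{\mu}-u^{\mu}=-(\gamma+1)(\gamma+2)d^{-2}(1+O(d))(u-v).
\]
Consequently $g=d^{-1/2}r^{(N-1)/2}(u-v)$ solves
\[
g_{tt}+(\omega^{2}+O(e^{-t}))g=0,\qquad\omega^{2}=(\gamma+1)(\gamma+2)-\tfrac{1}{4},
\]
and $g=O(d^{1/2-\gamma})\rightarrow0$. Then $g_{tt}\rightarrow0$, and so $g_{t}\rightarrow0$. But unless $g\equiv0$, the function $\ln(g_{t}^{2}+\omega^{2}g^{2})$ has an integrable derivative, hence a finite limit. Thus $u\equiv v$. Every radial large solution in the ball with $u(0)\neq v(0)$ is therefore a counterexample, and such solutions exist by \cite{GLS}.
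\end{remark}

\begin{remark}
\rm Step (iii) of the proof of \cite[Theorem 1.1]{BGY} uses the inequality $\operatorname{Re}\lambda_{1},\operatorname{Re}\lambda_{2}<-1$, written there for the eigenvalues divided by $\gamma+1$. This inequality holds exactly when $\gamma+\xi>1$. The leading terms found in \cite{BGY} do not depend on that step. In the borderline case $\gamma+\xi=1$ the error is still $O(d)$ by Theorem \ref{main}, the three eigenvalues of real part $-1$ being distinct.
\end{remark}

\end{document}
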